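\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cls}{Cls}
\DeclareMathOperator{\StCl}{StCl}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
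\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wh}{\widehat}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Definite Hermite orders over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Hermite orders in definite division algebras over global function fields, with no restriction on the degree, the places at infinity, or the center of the order. They form four infinite families and $30$ sporadic rings, and all of them have locally free cancellation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}

A ring is \defi{Hermite} if its finitely generated stably free modules are free. An order has \defi{locally free cancellation} if stably isomorphic, locally free modules of finite rank are isomorphic; such an order is Hermite. In a central simple algebra over a global field, strong approximation gives both properties unless the algebra is definite.

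Smertnig--Voight \cite[Theorem 1.3]{SV} settled the definite case over rings of integers of number fields: there are $303$ Hermite orders, of which $247$ have locally free cancellation. Their theorem assumes that the base field has characteristic zero and that the center of the order is integrally closed. In this paper we extend the classification to positive characteristic, and there we also remove the assumption on the center.

\subsection*{Generalizations}

Let $F$ be a global function field of characteristic $p$ with full constant field $k=\F_q$. Let $S$ be a set of $s$ places of $F$, where $1\le s<\infty$, and let $R$ be the ring of functions regular outside $S$. Let $B$ be a central simple $F$-algebra of degree $n$.

By an \defi{order} we mean a subring $O$ of a maximal $R$-order $\Lambda\subseteq B$ such that $O\supseteq\mathfrak f\Lambda$ for some nonzero ideal $\mathfrak f$ of $R$. We do not require $R\subseteq O$; when this holds, we speak of an $R$-order. The rings obtained in this way are exactly the prime rings that are finite modules over a central polynomial subring $\F_p[T]$. We call $B$ and $O$ \defi{definite} if $n\ge2$ and $B_v$ is a division algebra for all $v\in S$. We write $h(O)$ for the number of isomorphism classes of locally free right $O$-modules of rank one.

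Definite algebras now exist in every degree. For the basic example, let $K=\F_{q^n}$ with $n\ge 2$, let $\sigma$ generate $\Gal(K/k)$, and form the skew polynomial rings
\[
\Lambda_1=K[\tau;\sigma],\qquad \Lambda_2=K[\tau,\tau^{-1};\sigma],\qquad \tau c=\sigma(c)\tau .
\]
With $t=\tau^n$, these are maximal orders over $k[t]$ and $k[t,t^{-1}]$, in an algebra ramified only at $0$ and $\infty$. The subscript is the value of $s$. Letting $\tau$ act on $K$ as $\sigma$ identifies $\Lambda_s/(t-1)$ with $\End_k(K)$. The stabilizer of the line $k\subset K$ is the hereditary order
\[
\Gamma_s=k+\Lambda_s(\tau-1).
\]
If $n=2$, then $x\in\Gamma_s$ acts on $k$ and on $K/k$ by scalars $\chi_1(x)$ and $\chi_2(x)$.

\subsection*{Main result}

Consider the following families, in which $q$, $n$, $\sigma$ and $s\in\{1,2\}$ are arbitrary unless restricted.
\begin{enumerate}[(I)]
\item The ring $\Lambda_2$, and the rings $k_0+\Lambda_1\tau$ with $k_0$ a subfield of $K$.
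\item The rings $k_0+\Lambda_s(\tau-1)$ with $k_0$ a subfield of $k$.
\item For $n=2$, the rings $\{x\in\Gamma_s:\chi_2(x)=\phi(\chi_1(x))\}$ with $\phi$ a generator of $\Gal(k/\F_p)$. Here either $p=2$, or $s=2$ and $q$ is an odd power of $3$.
\item The maximal orders in the quaternion algebra over $k(t)$ ramified at one place of degree $1$ and one of degree $2$, where $S$ consists of one or both of these places.
\end{enumerate}

\begin{theorem}\label{thm:main}
For a definite order $O$ over a global function field, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $O$ is Hermite.
\item $O$ has locally free cancellation.
\item $h(O)=\#\Cl R$.
\item As a ring, $O$ is isomorphic to a member of \textup{(I)--(IV)} or to an order in Appendix~\textup{\ref{app:table}}.
\end{enumerate}
Up to ring isomorphism, exactly $30$ such orders lie outside the four families, and $26$ of these are $R$-orders.
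\end{theorem}

In particular, the two cancellation properties agree in positive characteristic, although they differ over number fields. Every order in the list has class number $1$, unless $S$ is a single place of degree $2$, in which case the class number is $2$.

Our method also says something in characteristic zero when the assumption on the center is dropped. There we prove finiteness only, and we do not enumerate the orders.

\begin{theorem}\label{thm:nf}
Up to ring isomorphism, there are only finitely many Hermite $\Z$-orders in totally definite quaternion algebras over number fields.
\end{theorem}

\subsection*{Previous results}

Over number fields, the classification in \cite{SV} was preceded by work of Vign\'eras \cite{Vig}, Hallouin--Maire \cite{HM}, and Smertnig \cite{Sm} on hereditary orders. Bley--Hofmann--Johnston \cite{BHJ} have since given an algorithm that decides whether a given order over a number field is Hermite.

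The closest earlier work over function fields is that of Denert--Van Geel \cite{DVG86,DVG88} and Denert \cite{Den}. Denert--Van Geel proved that a definite Hermite $R$-order can exist only when $F$ is rational, and that infinitely many definite quaternion algebras contain maximal orders with cancellation. They also proved the mass formula that we use. Wei--Yu \cite{WY15} gave a method for computing the class number of any hereditary order when $s=1$.

We know \cite{DVG86} through the account in \cite[\S1]{SV}, and we have not been able to consult \cite{Den}. We therefore claim no priority for the rationality of $F$ or for individual $R$-orders in our list. We are not aware of an earlier complete list, or of an earlier classification allowing arbitrary centers.

\subsection*{Discussion}

As in \cite{Vig,SV}, we find the maximal orders from a mass formula and then descend through suborders. Since $q$ and $n$ are unbounded, the descent cannot be left to a finite search. We control it with one divisibility condition (Proposition~\ref{prop:index}): a certain index attached to a Hermite suborder of $\Lambda$ divides the order of the finite group $\Lambda^\times/R^\times$. The index is taken modulo central units, so the condition applies whatever the center of the suborder. The proof uses no machine computation.

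\subsection*{Organization}

Section~\ref{sec:prelim} collects facts on class groups and subrings, and section~\ref{sec:char} derives our tests for the Hermite property. We determine the maximal orders in section~\ref{sec:mass} and their maximal suborders in section~\ref{sec:max}. Section~\ref{sec:desc} finishes the proof of Theorem~\ref{thm:main}, and section~\ref{sec:ex} gives examples. Appendix~\ref{app:nf} proves Theorem~\ref{thm:nf}, and Appendix~\ref{app:table} lists the sporadic orders.

\section{Preliminaries}\label{sec:prelim}

For the local structure of maximal and hereditary orders, see Reiner \cite{Rei}.

\subsection*{Notation}

For a place $v$, let $R_v$ be the valuation ring of $F_v$, let $\pi$ be a uniformizer, and put $q_v=q^{\deg v}$. We call $v$ \defi{rational} if $\deg v=1$. Let $d_v$ be the index of $B_v$, and let $r$ be the number of ramified places. We put
\[
N=(q^n-1)/(q-1).
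\]
The rings $\wh R$, $\wh F$, $\wh B$ are the usual (restricted) products over $v\notin S$. A superscript $1$ denotes the group of elements of reduced norm $1$.

Taking the closure $O\mapsto\wh O$ is a bijection from orders to compact open subrings of $\wh B$. We write $O_v$ for the projection of $\wh O$ to $B_v$. If $R\not\subseteq O$, then $\wh O$ can be smaller than $\prod_vO_v$. Two orders are in the same \defi{genus} if their closures are conjugate under $\wh B^\times$.

\subsection*{Class groups}

A finitely generated $O$-module is \defi{locally free} if it becomes free over $\wh O$. Stably free modules are locally free. The isomorphism classes of rank $m$ correspond to the double cosets $\GL_m(B)\backslash\GL_m(\wh B)/\GL_m(\wh O)$. For $m=1$ we denote this set by $\Cls O$.

We recall the description of stable classes due to Swan and Fr\"ohlich \cite{Fro,Yu}. The map $\nrd\colon B^\times\to F^\times$ is surjective. Since $\wh O$ is a product of semilocal rings, elementary operations give $\nrd\GL_m(\wh O)=\nrd\wh O^\times$. If $m\ge2$, or if $B$ is not definite, then strong approximation \cite{Pra} shows that $\nrd$ maps the double cosets bijectively onto
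\[
\StCl O=\wh F^\times/F^\times\nrd\wh O^\times .
\]
Hence the fibers of the surjection
\begin{equation}\label{eq:st}
\nrd\colon\Cls O\to\StCl O
\end{equation}
are the stable isomorphism classes. The order $O$ has locally free cancellation if and only if all fibers are singletons, and it is Hermite if and only if the fiber over $1$ is a singleton. The group $\StCl O$ surjects onto $\Cl R$, and equals $\Cl R$ when $O$ is maximal. This proves (iii)$\Rightarrow$(ii)$\Rightarrow$(i) in Theorem~\ref{thm:main}.

From now on $B$ is definite. We will often use that $h(O)$ depends only on the genus of $O$, and that if $h(O)=1$ then all orders in the genus are conjugate under $B^\times$.

\subsection*{Subrings}

The next lemma is well known; compare Iovanov--Sistko \cite{IS}. It applies to orders by passing to finite quotients.

\begin{lemma}\label{lem:sub}
Let $A$ be a finite $\F_p$-algebra with radical $J$. Let $A'$ be a subring, and put $\fm=A'\cap J$.
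\begin{enumerate}[\upshape(a)]
\item If $\fm+J^2=J$, then $J\subseteq A'$.
\item If $A'$ is maximal and $J\not\subseteq A'$, then $\fm$ is a maximal subbimodule of $J$, it contains $J^2$, and $A'=C\oplus\fm$ for a subring $C$ complementary to $J$. Up to conjugacy, $A'$ is determined by $\fm$.
\item If $A'$ is maximal and $J=0$, then either $A'$ is obtained by identifying two simple factors of $A$ along an isomorphism, or it is obtained by replacing one factor $\M_b(\F_Q)$ by the stabilizer of a subspace, a conjugate of $\M_{b/d}(\F_{Q^d})$ with $d>1$, or a conjugate of $\M_b(\F_{Q_0})$ with $\F_{Q_0}\subsetneq\F_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $J^i=\fm^i+J^{i+1}$ for all $i$, and $J$ is nilpotent. In (b) we have $A'+J=A$, while $A'+J^2\ne A$ by (a). So $J^2\subseteq A'$, and the rest follows from the Wedderburn--Malcev theorem.

For (c), if $A'$ surjects onto every factor, then two of the kernels coincide by the Chinese remainder theorem. Otherwise we may assume $A=\M_b(\F_Q)$. If $A'\supseteq\F_Q$, then $A'$ is either reducible or the centralizer of a field. If not, then $\F_QA'=A$. In that case $A'$ has no nonzero nilpotent ideal and its center is a subfield $\F_{Q_0}$, so it is an $\F_{Q_0}$-form of $A$.
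\end{proof}

\section{Characterization}\label{sec:char}

\subsection*{Orbits of units}

The first assertion of (b) below goes back to Fr\"ohlich \cite{Fro} and Swan; see also \cite[\S5]{SV}.

\begin{lemma}\label{lem:crit}
Let $O\subseteq O'$ be orders.
\begin{enumerate}[\upshape(a)]
\item $O$ is Hermite if and only if $\wh B^1\subseteq B^\times\wh O^\times$.
\item If $O$ is Hermite, then so is $O'$, and $\wh O'^1\subseteq O'^\times\wh O^\times$.
\item If $h(O')=1$, then $h(O)$ is the number of orbits of $O'^\times$ on $\wh O'^\times/\wh O^\times$.
\item If $\Cl R=1$ and $R^\times\nrd\wh O^\times=\wh R^\times$, then $O$ is Hermite if and only if $h(O)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\nrd B^\times=F^\times$, the fiber of \eqref{eq:st} over $1$ is the image of $\wh B^1$. This gives (a). Parts (b) and (c) follow, using $B^\times\cap\wh O'^\times=O'^\times$. In (d), the group $\StCl O$ is trivial.
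\end{proof}

\subsection*{An index}

Let $\Gamma$ be an $R$-order containing the order $O$. Put $H=\wh R^\times\wh O^\times$ and
\[
G(\Gamma)=\Gamma^\times/R^\times,\qquad X=\wh\Gamma^1H/H,\qquad
\iota(O,\Gamma)=\#X=[\wh\Gamma^1:\wh\Gamma^1\cap H].
\]
The group $G(\Gamma)$ is finite, by \eqref{eq:G} below.

\begin{proposition}\label{prop:index}
If $O$ is Hermite, then $\iota(O,\Gamma)$ divides $\#G(\Gamma)$. If moreover these numbers are equal, then $G(\Gamma)$ acts simply transitively on $X$.
\end{proposition}

\begin{proof}
As $\wh\Gamma^1$ is normal in $\wh\Gamma^\times$, the set $\wh\Gamma^1H$ is a group. The subgroup $(\Gamma^\times\cap\wh\Gamma^1H)/R^\times$ of $G(\Gamma)$ acts on $X$, and the action is transitive by Lemma~\ref{lem:crit}(b).
\end{proof}

To find divisors of the index, we use the following observation. If $f$ is a homomorphism defined on $\wh\Gamma^\times$ and $U$ is a normal subgroup of $f(\wh\Gamma^1)$, then
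\begin{equation}\label{eq:div}
[U:U\cap f(H)]\ \text{ divides }\ \iota(O,\Gamma).
\end{equation}
Indeed, the left side divides $[f(\wh\Gamma^1):f(\wh\Gamma^1)\cap f(H)]$ by normality, and this divides $\iota(O,\Gamma)$.

\begin{lemma}\label{lem:rad}
Suppose that $\Gamma_v$ is the maximal order of a division algebra, or a nonmaximal hereditary order in $\M_n(F_v)$. Let $J=\rad\Gamma_v$ and $\fm=O_v\cap J$. Then $[J:\fm+J^2]$ divides $\iota(O,\Gamma)$. In particular, if $O$ is Hermite and $p\nmid\#G(\Gamma)$, then $J\subseteq O_v$.
\end{lemma}

\begin{proof}
Let $f$ be the map to $(\Gamma_v/J^2)^\times$, and let $U=(1+J)/(1+J^2)$. We have $\pi\in J^2$ and
\[
\nrd(1+J)=\nrd(1+\pi\Gamma_v)=1+\pi R_v,
\]
so $U\subseteq f(\wh\Gamma^1)$. The group $f(\wh R^\times)$ is central of order prime to $p$, and $U$ is a $p$-group. Hence $U\cap f(H)=U\cap f(\wh O^\times)$, which is the image of $1+\fm$. Now apply \eqref{eq:div}. The last claim follows from Proposition~\ref{prop:index} and Lemma~\ref{lem:sub}(a).
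\end{proof}

\section{Masses and maximal orders}\label{sec:mass}

In this section $\Lambda$ is a maximal $R$-order.

\subsection*{Masses}

The elements of $\Lambda$ that are integral at all places of $S$ form a finite domain, hence a field $E=\F_{q^m}$. Since $FE$ is a subfield of $B$, we have $m\mid n$, and $m$ is coprime to $\deg v$ whenever $B_v$ is a division algebra.

Let $L\subset\Z^S$ be the lattice of divisors of elements of $R^\times$; it has rank $s-1$. The map $\Lambda^\times\to L$ that sends $\gamma$ to the divisor of $\nrd\gamma$ has kernel $E^\times$, and it maps $R^\times$ onto $nL$. Let $e$ be the index of its image. Then $e\mid n^{s-1}$, and
\begin{equation}\label{eq:G}
\wt(\Lambda):=\frac{[R^\times:\nrd\Lambda^\times]}{\#\Lambda^1}=e\,\frac{q-1}{q^m-1},
\qquad \#G(\Lambda)=\frac{n^{s-1}}{\wt(\Lambda)}.
\end{equation}
Put
\[
\mathcal M=\prod_{i=1}^{n-1}\Bigl(\zeta_F(-i)\prod_{v\,:\,d_v\nmid i}(q_v^i-1)\Bigr),
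\]
where $v$ runs over all places, including those in $S$. Write $\Lambda_I$ for the left order of a right ideal $I$. For $s=1$, the mass formula of Denert--Van Geel \cite{DVG88} (see Wei--Yu \cite[Theorem 1.1]{WY12}) states that
\begin{equation}\label{eq:mass}
\sum_{[I]\in\Cls\Lambda}\frac1{\#\Lambda_I^\times}=\frac{\#\Cl R}{q-1}\,\mathcal M.
\end{equation}
From it we obtain the analogue of the criterion of Vign\'eras \cite{Vig}, for any $s$.

\begin{proposition}\label{prop:mass}
The sum of $\wt(\Lambda_I)$ over the stably free classes $[I]\in\Cls\Lambda$ is $\mathcal M$. Thus $\wt(\Lambda)\le\mathcal M$, with equality if and only if $\Lambda$ is Hermite.
\end{proposition}

\begin{proof}
The set $B^1\backslash\wh B^1/\wh\Lambda^1$ surjects onto the stably free classes. Let $x\in\wh B^1$ represent $[I]$. The fiber over $[I]$ is represented by the elements $bxu\in\wh B^1$ with $b\in B^\times$ and $u\in\wh\Lambda^\times$. Taking $\nrd b$ identifies this fiber with $R^\times/\nrd\Lambda_I^\times$, and the stabilizer of $bxu\wh\Lambda^1$ in $B^1$ is $b\Lambda_I^1b^{-1}$. So our sum is the sum of the reciprocal orders of the stabilizers over $B^1\backslash\wh B^1/\wh\Lambda^1$. This equals
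\[
\vol(B^1\backslash B^1_{\mathbb A})\big/\vol\bigl(\textstyle\prod_v\Lambda_v^1\bigr),
\]
where $\mathbb A$ denotes the full adeles and $\Lambda_v^1=B_v^1$ for $v\in S$.

The ratio does not depend on $S$. It does not depend on $\Lambda$ either, since maximal orders are locally conjugate. So we may evaluate it for $s=1$, where $\wt(\Lambda_I)=(q-1)/\#\Lambda_I^\times$. Each of the $\#\Cl R$ fibers of \eqref{eq:st} corresponds, with the same left orders, to the stably free classes of some maximal order. The result now follows from \eqref{eq:mass}.
\end{proof}

\subsection*{Maximal orders}

\begin{theorem}\label{thm:maximal}
The order $\Lambda$ is Hermite if and only if $F=k(t)$ and one of the following holds.
\begin{center}\upshape
\begin{tabular}{c|cc|c|c|c}
 & $q$ & $n$ & degrees of ramified places & $s$ & $\#G(\Lambda)$\\ \midrule
(M1) & any & any & $1,1$ & $1,2$ & $Nn^{s-1}$\\
(M2) & any & $2$ & $1,2$ & $1,2$ & $2^{s-1}$\\
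(M3) & $2$ & $2$ & $1,1,1,2$ & $1,2,3,4$ & $2^{s-1}$\\
(M4) & $3$ & $2$ & $1,1,1,1$ & $3,4$ & $2^{s-1}$\\
(M5) & $2$ & $3$ & $1,1,1$ & $2,3$ & $7\cdot3^{s-2}$
\end{tabular}
\end{center}
In each case $h(\Lambda)=\#\Cl R$, and all maximal $R$-orders in $B$ are conjugate.
\end{theorem}

\begin{proof}
Suppose that $\Lambda$ is Hermite, so that $\mathcal M=\wt(\Lambda)\le n^{s-1}$.

\emph{Step 1: the genus.} Suppose that $F$ has genus $g\ge1$. Then
\[
\zeta_F(-i)=q^{(2i+1)(g-1)}\zeta_F(i+1)>1,
\]
so $\mathcal M>(q^{n-1}-1)^s$. This is at least $n^s$ unless $q=n=2$. If $q=n=2$, then $3\zeta_F(-1)$ is the value at $2$ of an integer polynomial with constant term $1$, so $3\mathcal M$ is an odd integer. As $\mathcal M\in\{e,e/3\}$ with $e$ a power of $2$, we get $e=1$, contradicting $\mathcal M>1$.

Hence $F=k(t)$ and $\zeta_F(-i)^{-1}=(q^i-1)(q^{i+1}-1)$. Therefore $\mathcal M=\mu/N$, where
\[
\mu=\prod_{i=1}^{n-1}\mu_i,\qquad \mu_i=\frac1{(q^i-1)^2}\prod_{v\,:\,d_v\nmid i}(q_v^i-1).
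\]
For $0<i<n$ the Brauer class $i[B]$ is nonzero, so it ramifies at two places at least. Thus $\mu_i$ is an integer, and it is prime to $p$. The Hermite condition becomes
\begin{equation}\label{eq:mu}
\mu=e\,\frac{q^n-1}{q^m-1},\qquad\text{so that}\qquad \mu\mid n^{s-1}N\mid n^{r-1}N .
\end{equation}

\emph{Step 2: $n\ge3$ and $r\ge3$.} Every ramified place contributes to $\mu_{n-1}$, so $(q^{n-1}-1)^{r-2}\mid\mu$. The number $\Phi=(q^{n-1}-1)/(q-1)$ is coprime to $N=q\Phi+1$, whence $\Phi^{r-2}\mid n^{r-1}$. So $2^{n-1}-1\le\Phi\le n^2$, and every prime factor of $\Phi$ divides $n$. The inequalities give $n\le6$. For $n=6$ and $n=5$ they give $\Phi=31$ and $\Phi=15$, and for $n=4$ the number $\Phi$ is odd; these are all impossible. Thus $n=3$ and $q+1\in\{3,9\}$. If $q=8$, then $7\mid\mu$ and $N=73$, contrary to \eqref{eq:mu}.

So $q=2$, and $9\mu=\prod_v(q_v-1)^2(q_v+1)$ divides $7\cdot3^{r+1}$, the product being over the ramified places. If some $q_v\ge4$, then one of $q_v\pm1$ is prime to $3$ and must equal $7$. This forces $q_v=8$ and $49\mid\mu$, which is impossible. Hence $B$ ramifies exactly at the three rational places.

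\emph{Step 3: $n\ge3$ and $r=2$.} Both ramified places have index $n$, and $\mu\le nN<2nq^{n-1}$. Suppose that they are not both rational. If $n\ge4$, then
\[
\mu\ge\prod_{i=1}^{n-1}(q^i+1)>3\cdot5^{n-3}q^{n-1}>2nq^{n-1}.
\]
If $n=3$ and the degrees are $1,2$, then $\mu=(q+1)(q^2+1)$ exceeds $3$ and is prime to $N$. For $n=3$ and larger degrees, $\mu>\mu_2\ge q^4+q^2+1\ge3N$. So only (M1) remains.

\emph{Step 4: $n=2$.} Now $r$ is even, and
\[
\mu=(q-1)^{r-2}\nu\in\{e,\ e(q+1)\},\qquad \nu=\prod_{v\text{ ramified}}\frac{q_v-1}{q-1},\qquad e\mid2^{r-1}.
\]
Let $r=2$. For degrees $1,3$, the number $\mu=q^2+q+1$ is odd and prime to $q+1$, which is impossible. Apart from $1,1$ and $1,2$, all other degrees give $\mu\ge(q+1)^2>2(q+1)$. This leaves (M1) and (M2).

Let $r\ge4$. If $q$ is even, then $e=1$ because $\mu$ is odd. So $(q-1)^2\mid q+1$, whence $q=2$ and $\nu\mid3$; this is (M3). If $q$ is odd, then $q-1$ is a power of $2$. If $q\equiv1\pmod4$, then $(q-1)^{r-2}\mid2^r$, so $q=5$ and $r=4$. Then $\nu\mid3$, so $\nu=1$ and $\mu=16$, which is neither $e$ nor $6e$. Hence $q=3$ and $\nu\mid8$. There are only four rational places, so the degrees are $1,1,1,1$ or $1,1,1,2$.

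We exclude the second possibility. In that case $m=1$, $\mu=16$ and $e=4$. So $s\ge3$, the group $\Cl R$ is trivial, and $h(\Lambda)=1$. Enlarging $S$ preserves class number one, so we may take $s=4$, and then $\#G(\Lambda)=2$. After a change of variable, the ramified places are $\infty$, $t$, $t-1$ and $t^2+1$. The units $t-1$ and $(t-1)(t^2+1)$ are nonsquares at all four places. (At the last, $t-1$ reduces to an element of $\F_9$ of norm $-1$.) So both have square roots in $B$, and hence in $\Lambda$, because all maximal orders are conjugate. The reduced norms of these roots are distinct and nontrivial in $R^\times/R^{\times2}$. This contradicts $\#G(\Lambda)=2$.

\emph{Step 5: the remaining cases.} We now drop the assumption that $\Lambda$ is Hermite. In (M1), we have $\Lambda_1^\times=K^\times$ and $\Lambda_2^\times=K^\times\langle\tau\rangle$, so $\wt(\Lambda_s)=1/N=\mathcal M$. As $\Cl R=1$, we get $h(\Lambda_s)=1$. Every algebra in (M1) arises from some $\sigma$.

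In (M2) and (M3), we have $\mathcal M=1$ and $m=1$, so $\wt(\Lambda)=e\ge\mathcal M$. Thus every maximal order is Hermite. Every fiber of \eqref{eq:st} is then a singleton, and $h(\Lambda)=\#\Cl R$. This number is $1$ unless $S$ is the place of degree $2$. In that case the two classes are represented by $\Lambda$ and by the two-sided prime over a rational ramified place, so again all maximal orders are conjugate.

Finally let $(q,n)=(3,2)$ or $(2,3)$, with $B$ ramified at the $q+1$ rational places. Then $\mu=n^{q-1}$, and $B$ is generated by $K(t)$ and an element $j$ with $j^n=t^q-t$ that acts on $K$ by a generator $\sigma$. Since $\Cl R=1$, we may test the Hermite property on a maximal order containing $K$. Then $E=K$ and $e\le\mu$, with equality exactly when $\Lambda$ is Hermite. As $e\mid n^{s-1}$, this requires $s\ge q$.

Conversely, let $s\ge q$. A unit of $\Lambda$ normalizes $E$, so it lies in $K(t)^\times j^i$ for some $i$. Its reduced norm then has valuation $\equiv i\pmod n$ at every rational place. If $s=q$, the rational place outside $S$ forces $i\equiv0$. Here $L$ consists of all divisors of degree zero on $S$, so the image of $\Lambda^\times$ in $L/nL$ has order at most $n^{s-q}$. Hence $e\ge n^{q-1}=\mu$.

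In all cases, $\#G(\Lambda)$ is given by \eqref{eq:G}.
\end{proof}

\begin{remark}\label{rem:sqrt}
In (M2) and (M3) with $q=2$, every $u\in R^\times$ is a square in $\Lambda^\times$. Indeed, $\Lambda^1=1$ and $\wt(\Lambda)=1$, so $u=\nrd\gamma$ for some $\gamma\in\Lambda^\times$, and $\gamma^2/u\in\Lambda^1$.
\end{remark}

\section{Maximal suborders}\label{sec:max}

From now on $\Lambda$ is as in Theorem~\ref{thm:maximal}, and $G=G(\Lambda)$. In (M1) we take $\Lambda=\Lambda_s$. In (M4) and (M5) we take $\Lambda\supseteq K$, with $j\in\Lambda^\times$ if $s=q+1$.

\subsection*{Indices}

Let $v\notin S$ and $Q=q_v$. Either $v$ is split, or $B_v$ is a division algebra; in the second case we write $\fP=\rad\Lambda_v$. In both cases $\rad\Lambda_v/(\rad\Lambda_v)^2$ is a simple bimodule. By Lemma~\ref{lem:sub}, a maximal suborder $O\subsetneq\Lambda$ is given, up to local conjugacy, by one of the following conditions. In types (a)--(c), we list the image of $O$ in $\M_n(\F_Q)$.

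\begin{center}\small
\begin{tabular}{c|l|l|l}
type & places & condition & $\iota=\iota(O,\Lambda)$\\ \midrule
(a) & one, split & stabilizer of an $a$-dimensional subspace & $\binom na_Q$\\[2pt]
(b) & one, split & $\M_{n/d}(\F_{Q^d})$ & $\prod_{0<i<n,\ d\nmid i}(Q^n-Q^i)$\\[2pt]
(c) & one, split & $\M_n(\F_{Q_0})$ & has $p$-part $(Q/Q_0)^{n(n-1)/2}$\\[2pt]
(d) & two, split & residue algebras identified & $\#\PSL_n(\F_Q)$\\[2pt]
(e) & one, split & $O_v=\M_n(\F_Q)+\pi^2\Lambda_v$ & a multiple of $Q^{n^2-2}$\\[2pt]
(f) & one, ramified & $O_v=k_0+\fP$ with $k_0\subsetneq\F_{Q^n}$ & divides $Q^n-1$\\[2pt]
(g) & two, ramified & residue fields identified & $3$, if $Q=n=2$\\[2pt]
(h) & one, ramified & $O_v=\F_{Q^n}+\fP^2$ & $Q^n$
\end{tabular}
\end{center}

Here $\binom na_Q$ is the Gaussian binomial coefficient. Except in (e) and (h), the index is computed in the residue algebras. For (e), apply \eqref{eq:div} modulo $\pi^2$, with $U$ the group of $1+\pi x$ with $\tr x=0$; it meets the image of $H$ only in scalars. For (h), use Lemma~\ref{lem:rad}.

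We need two further estimates when $n=2$. In type (c),
\begin{equation}\label{eq:ten}
\iota\ge\frac{\#\PSL_2(\F_Q)}{\#\PGL_2(\F_{Q_0})}\ge\frac{Q_0(Q_0^2+1)}{\gcd(2,Q_0-1)}\ge10,
\end{equation}
with equality for $Q=4$. In type (f), we have $\iota>1$. Indeed, in $\F_{Q^2}^\times/\F_Q^\times$ the image of the norm one group has order at least $(Q+1)/2$. The image of $k_0^\times$ is smaller: it is trivial, or it has order $Q^{1/d}+1$ for an odd $d\ge3$.

\subsection*{The Hermite cases}

\begin{proposition}\label{prop:first}
A maximal suborder of $\Lambda$ is Hermite if and only if it is of one of the following kinds, and then it has class number $1$:
\begin{enumerate}[\upshape(1)]
\item type \textup{(f)}, in \textup{(M1)}, \textup{(M4)} or \textup{(M5)};
\item type \textup{(a)}, in \textup{(M1)}, with $v$ rational and $a\in\{1,n-1\}$;
\item type \textup{(a)}, in \textup{(M1)} with $q=s=2$, where either $n=3$ and $\deg v=2$, or $n=5$, $\deg v=1$ and $a\in\{2,3\}$;
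\item type \textup{(b)}, in \textup{(M1)} or \textup{(M2)} with $q=n=s=2$, and with $v$ rational.
\end{enumerate}
The orders in \textup{(2)} are isomorphic to $\Gamma_s$, and those in \textup{(3)} have unit group $R^\times$.
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop:index} to exclude orders, and Lemma~\ref{lem:crit}(c) to prove class number one. In (1), the place $v$ is rational and $K^\times$ maps onto $(\Lambda_v/\fP)^\times$, so the class number is $1$. Type (g) can occur only in (M3).

\emph{Case \textup{(M2)}.} If a ramified place lies outside $S$, then $G=1$ and all indices exceed $1$. Otherwise $\#G=2$, and only type (b) with $Q=2$ survives. Take $S$ to consist of $\infty$ and $t^2+t+1$. By Remark~\ref{rem:sqrt} there is a unit $\gamma$ with $(\gamma+1)^2=t(t+1)$. It reduces at $v$ to an involution in $\GL_2(\F_2)$, which lies outside the index $2$ subgroup $\F_4^\times$. So the class number is $1$.

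\emph{Cases \textup{(M3)} and \textup{(M4)}.} Here $\#G$ divides $8$. Split places have $Q\ge8$, so $\iota\ge9$ in types (a)--(e). In (M4), type (h) has $\iota=9$. In (M3), types (f) and (g) have odd index greater than $1$. Type (h) in (M3) requires $Q=2$ and $s=3$, and then $\iota=\#G=4$. Take $v$ to be the place $t$. By Remark~\ref{rem:sqrt} there is a unit $\gamma\notin R^\times$ with $\gamma^2=1+t^3$. It lies in $1+\fP^3$, so the action of $G$ is not free.

\emph{Case \textup{(M5)}.} Here $\#G$ divides $21$, whereas $\iota$ is even in types (b)--(e) and (h). Split places have $Q\ge4$, so type (a) requires $Q=4$ and $\iota=\#G=21$. But $j^3=t^2+t\equiv1$ at this place. So $j$ is diagonalizable over $\F_4$ and fixes a line and a plane. Again the action is not free.

\emph{Case \textup{(M1)}, types other than \textup{(a)}.} The $p$-part of $\#G$ is $1$ if $s=1$, and at most $n$ if $s=2$. This excludes (e) and (h). The $p$-part of $\iota$ is at least $Q^{n-1}$ in types (b) and (d), so these require $Q=n=s=2$. Then $t+1$ is the only rational split place, so (d) does not occur. Type (b) has class number $1$, because $\Lambda_2^\times$ maps onto $\GL_2(\F_2)$.

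Type (c) requires $n=s=2$ and $Q=4$. Then $\iota=10$ divides $2(q+1)$, so $q=4$ and $\#G=10$. Every involution of $\PGL_2(\F_4)$ is conjugate into $\PGL_2(\F_2)$. So an involution of $G$ has a fixed point on $X$, and (c) is excluded.

\emph{Case \textup{(M1)}, type \textup{(a)}.} We need $\binom na_Q\mid Nn^{s-1}$. If $\deg v\ge2$, then $\iota\ge N(q^n+1)/(q+1)$, so $q^n+1\le n(q+1)$. This gives $q=2$ and $n\le3$. For $n=2$ we would need $Q+1\mid6$, which fails. For $n=3$ we need $Q=4$ and $\iota=\#G=21$.

If $\deg v=1$ and $2\le a\le n-2$, then $\iota\ge N(q^{n-1}-1)/(q^2-1)$. So $(q,n)$ is $(2,4)$, $(3,4)$ or $(2,5)$. The first two fail, since $35\nmid60$ and $130\nmid160$. In the third we need $\iota=\#G=155$.

These are the two cases in (3), and it remains to see that $G$ acts freely. A subgroup of $G$ of prime order is conjugate to $K^\times$ or to $\langle\tau\rangle$. For $n=3$, both act irreducibly on $\F_4^3$, because $\F_8\otimes\F_4$ is a field and $t$ reduces to a noncube. For $n=5$, the group $K^\times$ acts irreducibly on $\F_2^5$, and the characteristic polynomial $x^5-1$ of $\tau$ has irreducible factors of degrees $1$ and $4$. So the action is free, and hence simply transitive.

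In the remaining case (2), the place $v$ is $t-c$ with $c\in k^\times$. An automorphism $\tau\mapsto b\tau$ with $b\in K^\times$ reduces us to $c=1$. The group $K^\times$ is transitive on the lines of $K$, so $h(\Gamma_s)=1$. The local orders for $a=1$ and $a=n-1$ are conjugate, which finishes the proof.
\end{proof}

\section{Descent through suborders}\label{sec:desc}

Let $O\subsetneq\Lambda$ be a Hermite order. Every maximal suborder of $\Lambda$ containing $O$ is then listed in Proposition~\ref{prop:first}.

\subsection*{Reduction to one place}

\begin{lemma}\label{lem:one}
There is a place $v$ such that $\wh O=O_v\times\prod_{w\ne v}\Lambda_w$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:first}, there is a place $v$ with $O_v\ne\Lambda_v$. Suppose that there are two such places. Then $O\subseteq O'=O_1\cap O_2$, where $O_1$ and $O_2$ are Hermite maximal suborders at different places.

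Assume first that both places are split. The index is multiplicative, so $\iota(O',\Lambda)=4>\#G$ in (M2). In (M1), both orders have type (a), since for $q=n=2$ only one split place is available. Then $\iota(O',\Lambda)\ge N^2>\#G$.

Otherwise we are in (M1) with $s=1$, and we may assume that $O_1$ has kind (2) and $O_2=k_0+\Lambda_1\tau$. Lemma~\ref{lem:crit}(d) applies to $O'$, since $k^\times\subseteq R^\times$. So $K^\times$ is transitive on $\wh\Lambda^\times/\wh O'^\times$, a set with $N[K^\times:k_0^\times]$ elements. This gives $N\le\#k_0^\times<q^{n/2}$, which is false.

Thus $O_w=\Lambda_w$ for all $w\ne v$. Suppose that $\wh O$ does not contain the factor $\Lambda_w$ for some $w\ne v$. Then $\wh O\cap\Lambda_w$ is a proper ideal of $\Lambda_w$, so it lies in the kernel of $\wh O\to\Lambda_w/\rad\Lambda_w$. Now $\wh O\cap\Lambda_w$ is the intersection of the kernels of the other projections, of which only finitely many matter. Since maximal ideals are prime, the map to $\Lambda_w/\rad\Lambda_w$ factors through $O_{w'}$ for some $w'\ne w$.

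If $w'\ne v$, then $O$ lies in a suborder of type (d) or (g), which is impossible. So $\Lambda_w/\rad\Lambda_w$ is a quotient of $O_v$. By Proposition~\ref{prop:first}, the ring $O_v/\rad O_v$ is a subquotient of a product of matrix rings of sizes less than $n$. It satisfies the standard identity of degree $2n-2$, so $w$ is not split. The only possibility left is (M1) with $s=1$, with $w$ ramified and $v$ as in kind (2). But then the simple $O_v$-modules are subquotients of $k$ and $k^{n-1}$, so $\F_{q^n}$ is not a quotient of $O_v$.
\end{proof}

From now on we describe orders by their component at $v$. For an order known to lie in a hereditary order with radical $J$ at $v$, we write $\overline O=(O_v+J)/J$.

\subsection*{Suborders containing the radical}

\begin{proposition}\label{prop:ram}
If $v$ is ramified, then $O_v=k_0+\fP$ for a subfield $k_0\subseteq K$. In \textup{(M1)}, \textup{(M4)} and \textup{(M5)}, all such orders have class number $1$.
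\end{proposition}

\begin{proof}
We are in (M1) with $s=1$, in (M4), or in (M5). So $p\nmid\#G$, and Lemma~\ref{lem:rad} applies. For the converse, note that $\Lambda_v^\times=K^\times(1+\fP)$.
\end{proof}

Next, suppose that $O$ lies in a suborder $\Gamma$ of type (a), so that
\[
\overline O\subseteq\M_a(\F_Q)\times\M_{n-a}(\F_Q).
\]
Applying \eqref{eq:div} with $U=\SL_b(\F_Q)$ gives the following fact.
\begin{itemize}
\item[$(*)$] If $\overline O$ does not surject onto a factor $\M_b(\F_Q)$ with $b\ge2$, then $\iota(O,\Gamma)$ is divisible by one of the indices of types (a)--(c), with $b$ in place of $n$.
\end{itemize}

\begin{proposition}\label{prop:exc}
If $\Gamma$ has kind \textup{(3)}, then either $O=\Gamma$, or $n=3$ and $O_v$ is the preimage of $\F_2\times\M_2(\F_4)$. The latter order has class number $1$.
\end{proposition}

\begin{proof}
Here $G(\Gamma)=1$. So $O_v\supseteq J$ by Lemma~\ref{lem:rad}, and $\overline O$ surjects onto the noncommutative factors by $(*)$. The two projections of $\overline O$ are nonisomorphic simple rings, so $\overline O$ is their product. For the converse, $t\in R^\times$ reduces to a generator of $\F_4^\times$.
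\end{proof}

\begin{proposition}\label{prop:par}
Suppose that $O\subseteq\Gamma_s$ and $(q,n,s)\ne(2,2,2)$. Then one of the following holds.
\begin{enumerate}[\upshape(a)]
\item $O$ is isomorphic to a member of \textup{(II)} or \textup{(III)}.
\item $(q,n,s)=(2,3,2)$, and $O_v$ is the preimage of a subring of $\F_2^3$ in a hereditary order of type $(1,1,1)$.
\end{enumerate}
The orders in \textup{(b)}, and all members of \textup{(II)} and \textup{(III)}, have class number $1$.
\end{proposition}

\begin{proof}
We have $\Gamma_1^\times=k^\times$ and $\Gamma_2^\times=k^\times\langle\tau\rangle$, so $\#G(\Gamma_s)=n^{s-1}$. The members of (II) are the preimages of $k_0\times\M_{n-1}(k)$. They have class number $1$, because $k^\times$ maps onto the units of the first factor.

Let $n\ge3$, and suppose that $\overline O$ does not surject onto $\M_{n-1}(k)$. For $n\ge4$, the three indices in $(*)$ are at least $2^{n-1}-1$, $2^{n-1}-2$ and $2^{(n-1)(n-2)/2}$, and each exceeds $n$. For $n=3$ they are $q+1$, $q^2-q$, and at least $10$ by \eqref{eq:ten}. One of them divides $3^{s-1}$, so $q=s=2$ and $O$ lies in a hereditary order $\Delta$ of type $(1,1,1)$. The element $\tau$ permutes the three lines of $K/k$ cyclically, so $h(\Delta)=1$ and $G(\Delta)=1$. Lemma~\ref{lem:rad} now gives (b). The orders in (b) have the same local units as $\Delta$, hence class number $1$. So for $n\ge3$ we may assume that $\overline O=k_0\times\M_{n-1}(k)$.

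Let $n=2$, and put $\rho=\chi_1/\chi_2$ on units. Then $\rho(k^\times)=1$ and $\rho(\tau)=-1$. Lemma~\ref{lem:crit}(d) applies to the preimage of any subring $C\subseteq k\times k$. So for all $q$ and $s$, this preimage is Hermite if and only if it has class number $1$, which happens if and only if
\begin{equation}\label{eq:rho}
\rho(C^\times)=k^\times\ \text{ when }s=1,\qquad \pm\rho(C^\times)=k^\times\ \text{ when }s=2.
\end{equation}
The ring $C$ is either a product $k_0\times k_1$ of subfields or the graph of an embedding $\phi\colon k_0\to k$. A proper subfield of $k$ has at most $\sqrt q-1$ units. So a product satisfies \eqref{eq:rho} exactly when one factor is $k$, and a graph can satisfy it only if $k_0=k$. For the graph of an automorphism, $\rho(C^\times)$ has index $\#k^\phi-1$ in $k^\times$, where $k^\phi$ is the fixed field. Thus \eqref{eq:rho} says that $k^\phi=\F_2$, or that $s=2$, $k^\phi=\F_3$ and $-1$ is a nonsquare in $k$. These are the conditions in (III).

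Conjugation by a generator of $J$ interchanges the two factors of $k\times k$. Applying the above to the Hermite order $O_v+J$, we may therefore assume that $\overline O$ is $k_0\times k$ or a graph as in (III).

It remains to prove that $J\subseteq O_v$. Consider the $\overline O$-bimodule $W=J/((O_v\cap J)+J^2)$. If $\overline O$ is a graph, then $W$ is a vector space over a field with $q$ elements. Otherwise $W$ is the direct sum of a left and a right $\M_{n-1}(k)$-module, because $J/J^2$ consists of the two off-diagonal blocks. In both cases $\#W$ is a power of $q^{n-1}$. By Lemma~\ref{lem:rad} it divides $n^{s-1}<q^{n-1}$. So $W=0$, and Lemma~\ref{lem:sub}(a) applies.
\end{proof}

\subsection*{The case $q=n=s=2$}

We are left with (M1) and (M2) for $q=n=s=2$, with $v$ rational. The group $R^\times$ is generated by $u=t$ in (M1), and by $u=t^2+t+1$ in (M2). We take $\pi=u+1$ and identify $\Lambda_v$ with $\M_2(\F_2[[\pi]])$.

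Let $C\subset\M_2(\F_2)$ be $\F_2$, the diagonal ring $\F_2^2$, or $\F_4=\F_2[\omega]$. For a $C$-subbimodule $V\subseteq\M_2(\F_2)$, put
\[
O(C)=C+\pi\Lambda_v,\qquad O(C,V)=C+\pi V+\pi^2\Lambda_v .
\]
With $E_{ij}$ the matrix units, let
\[
V_1=\{x:\tr(E_{11}x)=0\},\qquad V_2=\{x:\tr(\omega x)=0\}.
\]
Up to conjugacy, $E_{11}$ and $\omega$ are the only matrices of trace $1$. So $V_1$ and $V_2$ represent the two classes of hyperplanes that do not contain $1$.

\begin{proposition}\label{prop:two}
In \textup{(M2)}, the order $O$ is conjugate to $O(\F_4)$. In \textup{(M1)}, it is conjugate to $\Gamma_2$, to the member $\F_2+J$ of \textup{(III)}, or to one of
\[
O(\F_4),\quad O(\F_2^2),\quad O(\F_2),\quad O(\F_2^2,V_1),\quad O(\F_2,V_1),\quad O(\F_2,V_2).
\]
All these orders have class number $1$.
\end{proposition}

\begin{proof}
Let $O'$ be an order that differs from $\Lambda$ only at $v$, with $\pi^2\Lambda_v\subseteq O'_v\subseteq\Lambda_v$. Then $\nrd O_v'^\times\supseteq1+\pi^2R_v$ and $u=1+\pi$, so Lemma~\ref{lem:crit}(d) applies. Also $u^2\in O'^\times$. Hence, if $O'$ is Hermite, then $h(O')=1$ and
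\begin{equation}\label{eq:c}
c(O'):=[\Lambda_v^\times:O_v'^\times]\ \text{ divides }2\#G,\text{ and it divides }\#G\text{ if }u\in O'.
\end{equation}
Here $\#G=6$ in (M1) and $\#G=2$ in (M2), while
\[
c(O(C,V))=\frac6{\#C^\times}\,[\M_2(\F_2):V].
\]

We reach $O$ from $\Gamma_2$ or $O(\F_4)$ by a chain of maximal suborders, each of them Hermite. So it suffices to show that the listed orders have class number $1$, and that every Hermite maximal suborder of a listed order is in the genus of a listed order. We find the maximal suborders with Lemma~\ref{lem:sub}.

The maximal suborders of $O(\F_4)$ are $O(\F_2)$, with $c=6$, and orders $O(\F_4,V)$ with $c=8$. By \eqref{eq:c}, the latter are not Hermite, and in (M2) the former is not Hermite either. This settles (M2). In (M1), the group $\Lambda^\times$ maps onto $\GL_2(\F_2)$, so all three orders $O(C)$ have class number $1$.

Take $\Gamma_2$ to be upper triangular modulo $\pi$. Then $J/J^2$ has basis $E_{12}$, $\pi E_{21}$, and conjugation by $\Pi=E_{12}+\pi E_{21}$ interchanges these. So the maximal suborders of $\Gamma_2$ are $\F_2+J$ and conjugates of $O(\F_2^2)$.

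The maximal suborders of $\F_2+J$ are $\F_2+\F_2x+J^2$ with $x\in\{\pi E_{21},E_{12},\Pi\}$. The first is $O(\F_2)$, and the second is conjugate to it. Since $(\tau+1)^2=\pi$, we have $\tau+1\equiv\Pi\pmod{J^2}$. So the third contains $\Gamma_2^\times$, although its local units have index $2$ in those of $\Gamma_2$. It has class number $2$ and contains $\pi^2\Lambda_v$, so it is not Hermite.

Let $C=\F_2$ or $\F_2^2$. Apart from $O(\F_2)\subset O(\F_2^2)$, the maximal suborders of $O(C)$ are the $O(C,V)$ with $V$ a hyperplane. They have $c=12$. If $1\in V$, then $u\in O(C,V)$, and \eqref{eq:c} excludes this order. If $1\notin V$, then $u$ represents the nontrivial coset of $O(C,V)^\times$ in $O(C)^\times$, so the class number is $1$. Up to conjugacy, we obtain the last three orders in the list.

For $V=V_1$ and $V=V_2$, the space $V$ contains a unit, and products of two elements of $V$ span $\M_2(\F_2)$. This is seen from
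\[
V_1=\langle E_{12},E_{21},E_{22}\rangle,\qquad V_2=\F_2\omega^{-1}\oplus\F_4\sigma .
\]
So the radical of $O(C,V)$ has square $\pi^2\Lambda_v$. A maximal suborder that does not contain the radical therefore contains $\pi^2\Lambda_v$ and has $c\ge24$, so it is not Hermite. The only maximal suborder containing the radical is $O(\F_2,V_1)\subset O(\F_2^2,V_1)$.
\end{proof}

\subsection*{Conclusion}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
We saw (iii)$\Rightarrow$(ii)$\Rightarrow$(i) in section~\ref{sec:prelim}. If $O$ is Hermite, then so is a maximal order $\Lambda\supseteq O$, and $\Lambda$ appears in Theorem~\ref{thm:maximal}. If $O\ne\Lambda$, then Proposition~\ref{prop:first} and Lemma~\ref{lem:one} place us in the situation of Proposition~\ref{prop:ram}, \ref{prop:exc}, \ref{prop:par} or \ref{prop:two}. The orders found are those in (iv), and each was shown to satisfy (iii).

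It remains to count. A ring isomorphism between orders extends to the algebras. It preserves $R$, which is the integral closure of the center, and it preserves degrees of places and Hasse invariants. Conversely, an automorphism of $F$ that matches the Hasse invariants of two algebras extends to a ring isomorphism between them. Each genus in our list is a single conjugacy class.

For $q\le3$, the group $\PGL_2(\F_q)$ induces all permutations of the rational places. So there are $4\cdot2-1=7$ choices of $S$ in (M3), and one choice for each $s$ in (M4) and (M5). In (M5) there are two algebras, with invariants all $1/3$ or all $-1/3$. In (M2) with $q=2$, the substitution $t\mapsto t+1$ interchanges the two rational split places. In (M1) with $s=2$, the generator $\sigma$ matters exactly up to inversion. This gives one algebra for $n=2$ and for $n=3$, and two for $n=5$.

Once $B$ and $S$ are fixed, the ring $O_v/\rad O_v$ and the index of $O$ in a maximal order separate the sporadic orders from the families and from each other, except for the pair $O(\F_2,V_1)$, $O(\F_2,V_2)$. An isomorphism between these two would preserve $R_vO_v=O(\F_2)$, hence its radical $\pi\Lambda_v$, and hence $\Lambda_v$. It would induce an automorphism of $\M_2(\F_2)$ carrying $V_1$ to $V_2$, and there is none. This gives the multiplicities in Appendix~\ref{app:table}, whose sum is $30$. The orders not containing $R$ are the three $O(C,V_i)$ and the preimage of $\F_2\times\M_2(\F_4)$.
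\end{proof}

\section{Examples and applications}\label{sec:ex}

\subsection*{Examples}

\begin{example}
Let $q=4$ and $n=2$. The order $\{x\in\Gamma_1:\chi_2(x)=\chi_1(x)^2\}$ has class number $1$, and its center is the nonmaximal ring $\F_2+(t-1)\F_4[t]$. The $R$-order defined by $\chi_2=\chi_1$ has the same index in $\Gamma_1$. It has class number $3$ and trivial stable class group, so it is not Hermite.
\end{example}

\begin{example}
The divisibility in Proposition~\ref{prop:index} is not sufficient. Let $q=4$, $n=3$ and $O=\Gamma_1\cap(\F_8+\Lambda_1\tau)$. The norm one group of $\F_{64}/\F_4$ is $\F_4^\times\F_8^\times$, so $\iota(O,\Gamma_1)=1$. However, $\StCl O$ is trivial and $h(O)=[\F_{64}^\times:\F_4^\times\F_8^\times]=3$.
\end{example}

\subsection*{An application to algebras of linear growth}

Because the center is unrestricted, the theorem applies to a class of rings defined without reference to orders.

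\begin{corollary}
Let $A$ be a finitely generated prime algebra of Gelfand--Kirillov dimension one over a finite field. Then $A$ is an order. Every finitely generated stably free $A$-module is free if and only if $A$ is not definite or appears in Theorem~\textup{\ref{thm:main}(iv)}. In that case $A$ has locally free cancellation.
\end{corollary}

\begin{proof}
By Small--Warfield \cite{SW}, the ring $A$ is a finite module over its center. The center is a one-dimensional domain, finitely generated by the Artin--Tate lemma. By Noether normalization it is finite over a polynomial ring $\F_p[T]$. So $A$ is an order, and we apply section~\ref{sec:prelim} and Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{Arbitrary centers over number fields}\label{app:nf}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:nf}}]
Let $B$ be a totally definite quaternion algebra over a number field with ring of integers $R$. Let $O\subseteq B$ be a Hermite $\Z$-order, and let $\Lambda\supseteq O$ be a maximal order. By Fr\"ohlich \cite{Fro}, the stably free classes are again those represented by $\wh B^1$. So Lemma~\ref{lem:crit}(a),(b) and Proposition~\ref{prop:index} hold with the same proofs. In particular $\Lambda$ is Hermite, and by \cite[Theorem 1.3]{SV} we may fix $\Lambda$.

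The group $\Lambda^\times/R^\times$ is finite; let $c$ be the factorial of its order. By Proposition~\ref{prop:index}, we have $x^c\in\wh R^\times\wh O^\times$ for all $x\in\wh\Lambda^1$. Hence $\wh O^\times$ contains all commutators $[x^c,y^c]$ with $x,y\in\wh\Lambda^1$.

For a prime $\fp$ of $R$, let $H_\fp$ be the closed normal subgroup of $\Lambda_\fp^1$ generated by these commutators with $x,y\in\Lambda_\fp^1$. Let $A_\fp\subseteq\Lambda_\fp$ be the closed nonunital subring generated by $H_\fp-1$. Then $\wh O\supseteq\prod_\fp A_\fp$, and this product depends only on $\Lambda$. It suffices to show that it has finite index in $\wh\Lambda$.

If $B$ is split at $\fp$ and $\fp\nmid6c$, then $\SL_2(R_\fp)$ is perfect and is generated by elementary matrices, which are $c$th powers. So $H_\fp=\SL_2(R_\fp)$ and $A_\fp=\Lambda_\fp$.

Now let $\fp$ be one of the finitely many other primes, lying over $\ell$. The $c$th powers in the $\ell$-adic Lie group $\Lambda_\fp^1$ contain an open subgroup. Its Lie algebra, the space of elements of reduced trace zero, is perfect, so $H_\fp$ is open. Taking logarithms, we see that $\Q_\ell A_\fp$ contains all elements of reduced trace zero. These generate $B_\fp$ as a ring, so $A_\fp$ has finite index in $\Lambda_\fp$.
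\end{proof}

\section{Table}\label{app:table}

The table lists the $30$ definite Hermite orders outside the families (I)--(IV). In each case $F=\F_q(t)$, and $S$ consists of $s$ ramified places. The third column gives the degrees of the ramified places, and the last gives the number of rings up to isomorphism.

A nonmaximal order differs from a maximal one at a single place $v\notin S$, and we describe $O_v$. The place $v$ is split, except in the two rows containing $\fP$. The orders $O(C)$ and $O(C,V)$ are defined before Proposition~\ref{prop:two}. An entry $(a_1,\dots,a_l)\colon C$ denotes the preimage of $C\subseteq\prod_i\M_{a_i}(\F_{q_v})$ in a hereditary order with block sizes $a_1,\dots,a_l$. The three subrings $\F_2^2\subset\F_2^3$ give conjugate orders.

\begin{center}\small
\begin{tabular}{cc|c|c|c|l|c}
$q$ & $n$ & ramification & $s$ & $\deg v$ & order & \#\\ \toprule
2 & 2 & $1,1$ & 2 & 1 & $O(\F_4)$, $O(\F_2^2)$, $O(\F_2)$ & 3\\
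2 & 2 & $1,1$ & 2 & 1 & $O(\F_2^2,V_1)$, $O(\F_2,V_1)$, $O(\F_2,V_2)$ & 3\\
2 & 2 & $1,2$ & 2 & 1 & $O(\F_4)$ & 1\\
2 & 2 & $1,1,1,2$ & $1,2,3,4$ & & maximal & 7\\ \midrule
2 & 3 & $1,1$ & 2 & 1 & $(1,1,1)\colon\ \F_2^3$, $\F_2^2$, $\F_2$ & 3\\
2 & 3 & $1,1$ & 2 & 2 & $(1,2)\colon\ \F_4\times\M_2(\F_4)$, $\F_2\times\M_2(\F_4)$ & 2\\
2 & 3 & $1,1,1$ & $2,3$ & & maximal & 4\\
2 & 3 & $1,1,1$ & 2 & 1 & $\F_2+\fP$ & 2\\ \midrule
2 & 5 & $1,1$ & 2 & 1 & $(2,3)\colon\ \M_2(\F_2)\times\M_3(\F_2)$ & 2\\ \midrule
3 & 2 & $1,1,1,1$ & $3,4$ & & maximal & 2\\
3 & 2 & $1,1,1,1$ & 3 & 1 & $\F_3+\fP$ & 1\\ \bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{DVG88}

\bibitem[BHJ24]{BHJ} W.~Bley, T.~Hofmann, and H.~Johnston, \emph{Determination of the stably free cancellation property for orders}, arXiv:2407.02294.

\bibitem[Den89]{Den} M.~Denert, \emph{Orders, in non-Eichler $(R)$-algebras over global function fields, having the cancellation property}, Math. Scand. \textbf{64} (1989), 52--62.

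\bibitem[DVG86]{DVG86} M.~Denert and J.~Van Geel, \emph{Cancellation property for orders in non-Eichler division algebras over global function fields}, J. Reine Angew. Math. \textbf{368} (1986), 165--171.

\bibitem[DVG88]{DVG88} M.~Denert and J.~Van Geel, \emph{The class number of hereditary orders in non-Eichler algebras over global function fields}, Math. Ann. \textbf{282} (1988), 379--393.

\bibitem[Fr\"o75]{Fro} A.~Fr\"ohlich, \emph{Locally free modules over arithmetic orders}, J. Reine Angew. Math. \textbf{274/275} (1975), 112--124.

\bibitem[HM06]{HM} E.~Hallouin and C.~Maire, \emph{Cancellation in totally definite quaternion algebras}, J. Reine Angew. Math. \textbf{595} (2006), 189--213.

\bibitem[IS19]{IS} M.~C. Iovanov and A.~H. Sistko, \emph{Maximal subalgebras of finite-dimensional algebras}, Forum Math. \textbf{31} (2019), 1283--1304.

\bibitem[Pra77]{Pra} G.~Prasad, \emph{Strong approximation for semi-simple groups over function fields}, Ann. of Math. (2) \textbf{105} (1977), 553--572.

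\bibitem[Rei75]{Rei} I.~Reiner, \emph{Maximal orders}, Academic Press, London, 1975.

\bibitem[SW84]{SW} L.~W. Small and R.~B. Warfield, Jr., \emph{Prime affine algebras of Gelfand--Kirillov dimension one}, J. Algebra \textbf{91} (1984), 386--389.

\bibitem[Sme15]{Sm} D.~Smertnig, \emph{A note on cancellation in totally definite quaternion algebras}, J. Reine Angew. Math. \textbf{707} (2015), 209--216.

\bibitem[SV19]{SV} D.~Smertnig and J.~Voight, \emph{Definite orders with locally free cancellation}, Trans. London Math. Soc. \textbf{6} (2019), 53--86; arXiv:1903.10662.

\bibitem[Vig76]{Vig} M.-F. Vign\'eras, \emph{Simplification pour les ordres des corps de quaternions totalement d\'efinis}, J. Reine Angew. Math. \textbf{286/287} (1976), 257--277.

\bibitem[WY12]{WY12} F.-T. Wei and C.-F. Yu, \emph{Mass formula of division algebras over global function fields}, J. Number Theory \textbf{132} (2012), 1170--1184; arXiv:1102.5465.

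\bibitem[WY15]{WY15} F.-T. Wei and C.-F. Yu, \emph{Class numbers of central simple algebras over global function fields}, Int. Math. Res. Not. (2015); arXiv:1208.5612.

\bibitem[Yu17]{Yu} C.-F. Yu, \emph{Notes on locally free class groups}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{12} (2017), 125--139.

\end{thebibliography}

\end{document}
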